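\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}{Corollary}
\renewcommand{\thecoralph}{\Alph{coralph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Suspensions and wedges of complicial nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

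\begin{abstract}
We show that the Roberts--Street nerve commutes with the suspension of every strict $\omega$-category, up to a complicial inner anodyne extension. We prove the same for wedges under a hypothesis that involves only the identities of the two base points, and also for the wedge of a sieve or cosieve object with an arbitrary object. For $2$-categories, and in two further cases in all dimensions, ours is the weakest hypothesis on endomorphism monoids under which the result holds. Whether the nerve preserves an individual wedge of finite $2$-categories turns out to be undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

Strict $n$-categories are built by gluing, and the gluing can often be carried out by hand. One would like to use the outcome in the theory of $(\infty,n)$-categories. A nerve construction leads from the first theory to the second, but it is a right adjoint and has no formal reason to respect a pushout. It can fail to do so even when the gluing takes place at one object. If $A$ has one object, one $1$-cell and $\mathbb Z$ as its $2$-cells, then by the Eckmann--Hilton argument the nerve of $A\vee A$ is a product of two copies of $K(\mathbb Z,2)$, rather than their wedge.

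Ozornova and Rovelli \cite{OR} proved two positive results for the Roberts--Street nerve $N$, which takes values in Verity's complicial sets. The map $\Sigma NC\to N\Sigma C$ is a complicial inner anodyne extension when $C$ is a $1$-category. So is the map $NA\vee NB\to N(A\vee B)$ when a cosieve object of $A$ is glued to a sieve object of $B$. They later treated the suspension of $\omega$-categories that come from augmented directed complexes \cite{ORq}, and with Walde the compatibility of $N$ with homs \cite{ORW}. Campion \cite{Cam} proved counterparts of both results for $\Theta$-spaces, along with a pasting theorem for certain computads, and Loubaton \cite{Lou} showed that the two models are equivalent. Other preserved colimits appear in \cite{Mae,GOR,HORR}.

The goal of this article is to find out how far the hypotheses of the two theorems of \cite{OR} can be removed. For the suspension none is needed. The following will appear as Theorem~\ref{thm:susp}.

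\begin{thmalph}\label{A}
For every $\omega$-category $C$, the inclusion $\Sigma NC\to N\Sigma C$ is a complicial inner anodyne extension.
\end{thmalph}

That this map is a weak equivalence can also be extracted from \cite{Lou}. Our proof is direct and does not use that work.

The wedge is our main concern. For an object $a$ of $A$, call the connected component of $\id_a$ in $\End(a)=A(a,a)$ the \emph{unit component}. The following is contained in Theorem~\ref{thm:wedge}.

\begin{thmalph}\label{B}
Let $(A,a)$ and $(B,b)$ be pointed $\omega$-categories. The inclusion $NA\vee NB\to N(A\vee B)$ is a complicial inner anodyne extension in each of the following cases.
\begin{enumerate}
\item Both unit components are contractible groupoids.
\item $A$ and $B$ are $2$-categories, and each of $\id_a$, $\id_b$ is a zero object of its component.
\item $a$ is a sieve or a cosieve object, and $b$ is arbitrary.
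\end{enumerate}
\end{thmalph}

Each of (1) and (3) contains the wedge theorem of \cite{OR}. In (1) and (2) the base points may have incoming morphisms, outgoing morphisms and endomorphisms, and nothing is asked away from the unit components.

To measure how sharp this is, call a monoid $M$ in $(n-1)$-categories \emph{$n$-good} if the conclusion of Theorem~\ref{B} holds for all pointed $n$-categories with $\End(a)\cong M\cong\End(b)$. The following will appear as Theorem~\ref{thm:nec}.

\begin{thmalph}\label{C}
Let $2\le n\le\infty$ and let $M$ be $n$-good, with unit $e$. Then $M(e,e)$ is terminal, and $e$ is a zero object of the underlying category of the unit component. If $n\geq3$, all homs of the unit component are connected.
\end{thmalph}

Together these theorems give exact criteria, which will appear as Corollary~\ref{cor:exact}.

\begin{coralph}
A monoidal category is $2$-good if and only if its unit is a zero object of its component. It is $n$-good for $n\ge3$ if and only if that component is a contractible groupoid. In every dimension $n\geq 2$, a monoid whose unit is not a retract of another object is $n$-good if and only if its unit component is terminal.
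\end{coralph}

One case is not settled here: $n\ge3$, the monoid has nontrivial cells of dimension at least $2$, and its unit is a retract of another object. There we do not close the gap between Theorems~\ref{B} and~\ref{C}.

One might hope for more, namely a checkable criterion for each individual pair. Corollary~\ref{cor:undec} shows that there is none.

\begin{coralph}
No algorithm decides, given two finite pointed $2$-categories, whether $NA\vee NB\to N(A\vee B)$ is an equivalence of $(\infty,2)$-categories.
\end{coralph}

Theorems~\ref{B} and~\ref{C} rely on Loubaton's theorem, which lets us compute with enriched $\infty$-categories. We do so with enriched versions of W\"arn's zigzag construction \cite{War} and of known formulas for pushouts along fully faithful functors \cite{Sta,HRS}. To return to anodyne extensions we show in Theorem~\ref{thm:recog} that a monomorphism into a nerve is complicial inner anodyne as soon as it is a weak equivalence. This is a complicial analogue of a lemma of Stevenson \cite{Stv}.

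\section{Background on complicial sets}

Throughout, $n$-categories are strict and $n\in\mathbb N\cup\{\infty\}$, with $\infty-1=\infty$. For $n=\infty$ we speak of $\omega$-categories. The terminal one is $[0]$.

A \emph{marked simplicial set} is a simplicial set with a set of \emph{thin} simplices of positive dimension containing the degenerate ones. We write $\Delta[m]$ and $\Delta[m]^\sharp$ for the minimal and maximal markings, and $\Delta[m]_t$ for $\Delta[m]$ with its top simplex made thin. In $\Delta^k[m]$, a non-degenerate simplex is thin when it contains $\{k-1,k,k+1\}\cap[m]$. In $\Delta^k[m]'$ the faces $d_{k\pm1}$ are also thin, and in $\Delta^k[m]''$ so is $d_k$. The horns $\Lambda^k[m]\subset\Delta^k[m]$ and $\Lambda^k[m]'\subset\Delta^k[m]'$ carry the induced markings. A simplex of a join is thin when one of its two components is.

\begin{defn}
The \emph{horn extensions} are the maps $\Lambda^k[m]\to\Delta^k[m]$ for $m\ge1$, and they are \emph{inner} if $0<k<m$. The \emph{thinness extensions} are the maps $\Delta^k[m]'\to\Delta^k[m]''$ for $m\ge2$. A \emph{complicial inner anodyne extension} is a retract of a transfinite composite of pushouts of inner horn extensions and thinness extensions.
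\end{defn}

For example, $\Lambda^k[m]'\to\Delta^k[m]''$ is one for $0<k<m$.

\begin{thm}[{\cite[\S6]{Ver2}}]
Marked simplicial sets carry a cartesian model structure whose cofibrations are the monomorphisms. The fibrant objects, called \emph{complicial sets}, and the fibrations between them are characterized by the right lifting property against horn and thinness extensions.
\end{thm}

The words \emph{weak equivalence} refer to this model structure. The model structure for saturated $n$-complicial sets \cite{ORm} is a localization of it, and we call its weak equivalences \emph{$(\infty,n)$-weak equivalences}.

An $m$-simplex of the Roberts--Street nerve $NC$ is a functor from the oriental $\cO[m]$ to $C$. It is thin if it sends the top cell to an identity.

\begin{thm}[\cite{Ver1,Ver2}]\label{thm:SR}
The functor $N$ is fully faithful and takes values in complicial sets. Its essential image consists of the marked simplicial sets whose thin edges are degenerate and which have unique lifts against the horn and thinness extensions with $0<k<m$.
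\end{thm}

Write $X^\sharp$ for the simplicial set $r\mapsto\Hom(\Delta[r]^\sharp,X)$. If $X$ has lifts against complicial inner anodyne extensions, then $X^\sharp$ is a quasi-category. The next lemma adapts Joyal's argument for special outer horns; compare \cite[\S4]{Ver2}.

\begin{lem}\label{lem:outer}
Suppose that $p\colon X\to Y$ and $Y\to\Delta[0]$ have the right lifting property against complicial inner anodyne extensions. Suppose that the thin edges of $Y$ are degenerate and that all edges of $X^\sharp$ are invertible. Then $p$ has the right lifting property against all horn extensions.
\end{lem}

\begin{proof}
For $m=1$ we lift by a degenerate edge. By duality it remains to treat $\Lambda^0[m]\to\Delta^0[m]$ for $m\ge2$. This is the pushout-join of $\{0\}\to\Delta[1]^\sharp$ and $\partial\Delta[m-2]\to\Delta[m-2]$.

For $\sigma\colon K\to X$, let $X_{/\sigma}$ be the simplicial set whose $r$-simplices are the extensions of $\sigma$ to $\Delta[r]^\sharp\star K$. For $0<k\le r$, the pushout-join of $\Lambda^k[r]^\sharp\to\Delta[r]^\sharp$ and $\partial\Delta[s]\to\Delta[s]$ is a pushout of $\Lambda^k[r+1+s]\to\Delta^k[r+1+s]$ if $r=1$, and of $\Lambda^k[r+1+s]'\to\Delta^k[r+1+s]''$ if $r\ge2$. So for every simplex $\sigma$ of $X$ the map
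\[\rho\colon X_{/\sigma}\to X_{/\partial\sigma}\times_{Y_{/p\partial\sigma}}Y_{/p\sigma}\]
is a right fibration. The same argument applies to $Y\to\Delta[0]$ and $X\to\Delta[0]$. Hence the target of $\rho$ maps to $X_{/\partial\sigma}$, and then to $X^\sharp$, by right fibrations.

Now $X^\sharp$ is a Kan complex, and a right fibration over a Kan complex is a Kan fibration \cite[1.2.5.1, 2.1.3.3]{Lur}. Thus $\rho$ is a Kan fibration. It therefore has lifts against $\{0\}\to\Delta[1]$, which is what we need.
\end{proof}

\begin{thm}\label{thm:recog}
A monomorphism $X\to NC$ is a complicial inner anodyne extension if and only if it is a weak equivalence.
\end{thm}

\begin{proof}
One implication is clear. For the other, use the small object argument to factor the map as $X\to X'\xrightarrow{p}NC$. Here the first map is a transfinite composite of pushouts of inner horn and thinness extensions, and $p$ has lifts against these.

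The thin edges of $X$ are degenerate. Inner horn extensions create no non-degenerate thin edges. A thinness extension can only mark an edge of a thin $2$-simplex whose other two edges are thin. By induction, all edges of $X'^\sharp$ are invertible. By Lemma~\ref{lem:outer}, $p$ is a fibration between fibrant objects. It is a weak equivalence, hence a trivial fibration. So $X\to NC$ is a retract of $X\to X'$.
\end{proof}

Let $\cV$ be the $\infty$-category of presheaves of spaces on Joyal's category $\Theta$ that satisfy the Segal conditions, with no completeness imposed. We call its morphisms functors, and we regard spaces as constant presheaves. We use the following standard facts.

\begin{enumerate}
\item[(V1)] $\cV$ is presentable and cartesian closed \cite{Rez}. Its set-valued objects are the $\omega$-categories \cite{Ber}, and we call them \emph{strict}. They are closed under products, coproducts, retracts and filtered colimits.
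\item[(V2)] An object $C$ of $\cV$ is the same as a not necessarily complete $\cV$-enriched $\infty$-category \cite{GH}, \cite[\S2]{GHe}. The space of objects $\Ob C$ depends on $C$ in a colimit-preserving way. The object $C$ is strict if and only if $\Ob C$ is discrete and all homs $C(x,y)$ are strict.
\item[(V3)] Enriched functors $C\to\cV$, called \emph{$C$-modules}, form an $\infty$-category $\Fun(C,\cV)$ with objectwise colimits, and $\Fun(-,\cV)$ sends colimits to limits. Evaluation at $c$ has the left adjoint $X\mapsto X\times C(c,-)$. Restriction $f^*$ along $f\colon C\to D$ has a left adjoint given by the coend $(f_!F)(d)=F\otimes_CD(f-,d)$ \cite{Hin,Hei}.
\item[(V4)] If $C$ is a colimit of $r$-categories and $r\le n$, the $r$-fold homs of $C$ are spaces. They are unchanged by the reflection of $\cV$ onto complete $(\infty,n)$-categories \cite{Rez,AF}.
\end{enumerate}

\begin{thm}[{\cite[Ch.~3]{Lou}}]\label{thm:Lou}
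There is an equivalence $E$ from the $\infty$-category of complicial sets to $\cV$. For each $n$, it identifies saturated $n$-complicial sets with complete $(\infty,n)$-categories.
\end{thm}

We need to know what $E$ does to nerves. The last step of the following proof is modelled on \cite{BSP}.

\begin{prop}\label{prop:transfer}
One can choose $E$ so that $E\circ N$ is the inclusion of the strict objects.
\end{prop}

\begin{proof}
For fibrant $X$, mapping spaces are given by $\Map(K,X)=(X^K)^\sharp$. By Theorem~\ref{thm:SR} and Lemma~\ref{lem:outer}, the diagonal of $NC$ is a fibration. So the diagonal of $\Map(K,NC)$ is a Kan fibration, which forces $\Map(K,NC)$ to be the set $\Hom(K,NC)$. Thus $N$ embeds $\omega$-categories fully faithfully among the $0$-truncated objects.

Conversely, let $X$ be fibrant and $0$-truncated. The map $\Map(\Delta[m]_t,X)\to\Map(\Delta[m],X)$ is an injective Kan fibration, hence an inclusion of components. Define $\overline X_m=\pi_0\Map(\Delta[m],X)$, with these components as the thin simplices. The natural map $\Map(K,X)\to\Hom(K,\overline X)$ is an equivalence for $K=\Delta[m]$ and $K=\Delta[m]_t$. By cell induction it is one for all $K$. So $\overline X$ has unique extensions along all weak equivalences, including $\Delta[1]_t\to\Delta[0]$. By Theorem~\ref{thm:SR} it is a nerve, and then $X\to\overline X$ is a weak equivalence.

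The $0$-truncated objects of $\cV$ are the strict ones. Hence $E\circ N$ is an autoequivalence $\Phi$ of the category of $\omega$-categories, followed by the inclusion. The dualities, which reverse the cells in a chosen set of dimensions, extend to $\cV$. So it suffices to show that $\Phi$ is a duality.

The globes $D_k$ jointly detect isomorphisms. Any family that does so has a member mapping onto the top cell of $D_k$, since otherwise it would not distinguish $\partial D_k$ from $D_k$. That member has $D_k$ as a retract. Applying this to the family $(\Phi^{-1}D_j)_j$, we see that $\Phi D_k$ is a retract of a globe, hence a globe. Counting retracts gives $\Phi D_k\cong D_k$. After composing with a duality, $\Phi$ fixes the two monomorphisms $D_k\to D_{k+1}$ for all $k$. It then commutes with passing to underlying globular sets. It also respects identities and composites, by induction on $k$, because in $D_k$ and in $D_k\amalg_{D_j}D_k$ a cell of dimension at least $k$ is determined by its boundary.
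\end{proof}

\section{Nerve and suspension: the results}

The \emph{suspension} $\Sigma C$ of an $\omega$-category has two objects $\bot$ and $\top$. We set $\Sigma C(\bot,\top)=C$ and $\Sigma C(\top,\bot)=\varnothing$, and both endomorphism monoids are terminal. The suspension $\Sigma X$ of a marked simplicial set is obtained from $X\star\Delta[0]$ by collapsing $X$ to a point. There is a natural inclusion $\Sigma NC\to N\Sigma C$ \cite{ORq}, recalled in the next section.

\begin{thm}\label{thm:susp}
For every $\omega$-category $C$, the inclusion $\Sigma NC\to N\Sigma C$ is a complicial inner anodyne extension. In particular, its underlying simplicial map is inner anodyne.
\end{thm}

\begin{cor}
For every $\omega$-category $C$ and every $r\geq0$, the inclusion $\Sigma^rNC\to N\Sigma^rC$ is a complicial inner anodyne extension.
\end{cor}

\begin{proof}
The functor $\Sigma$ preserves connected colimits. It sends an inner horn extension or a thinness extension with indices $(k,m)$ to a pushout of the one with indices $(k,m+1)$. So it preserves complicial inner anodyne extensions, and the claim follows by induction on $r$.
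\end{proof}

\section{Nerve and suspension: the proofs}

We use Steiner's functor $\nu$ from augmented directed complexes to $\omega$-categories \cite{Ste}. We have $\cO[m]=\nu O[m]$, where $O[m]$ is the normalized chain complex of $\Delta[m]$.

For $k,l\ge0$, let $E_{k,l}$ be the quotient of $O[k+1+l]$ that collapses the first $k+1$ vertices to $\bot$ and the last $l+1$ vertices to $\top$. Its basis consists of $\bot$, $\top$ and elements $(a|b)$ of degree $p+q+1$. Here $a=(a_0<\dots<a_p)$ and $b=(b_0<\dots<b_q)$ are faces of $[k]$ and $[l]$. In degree $1$ we have $\partial(a|b)=\top-\bot$. In higher degrees
\[\partial(a|b)=(\partial a|b)-(-1)^p(a|\partial b),\]
where the boundary of a vertex is read as $0$.

By \cite[\S1]{ORq}, $E_{k,l}$ is the suspension of $O[k]\otimes O[l]^\circ$, so it is a strong Steiner complex \cite{Ste,AM}. Hence $\nu E_{k,l}$, like $\cO[k+1+l]$, is freely generated by its atoms \cite[Thm~6.1]{Ste}. The quotient map sends the atom of each face meeting both parts to the corresponding atom. It follows that $\nu E_{k,l}$ is obtained from $\cO[k+1+l]$ by collapsing $\cO[k]$ and $\cO[l]$.

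Put $Y=N\Sigma C$. The simplices of $Y$ with $k+1$ vertices at $\bot$ and $l+1$ vertices at $\top$ thus form the set $Q_{k,l}$ of functors $\nu E_{k,l}\to\Sigma C$ that preserve $\bot$ and $\top$. These sets form a bisimplicial set. Let $Y_l\subset Y$ consist of the degeneracies of $\bot$ and $\top$ and of the $l$-skeleta of all the $Q_{k,\bullet}$, with the induced marking. Since $\nu E_{k,0}=\Sigma\cO[k]$, we have $Q_{\bullet,0}=NC$ and $Y_0=\Sigma NC$.

In \cite{OR,ORq} the missing simplices are paired off one at a time, by inserting a constant row in a matrix. We assemble those insertions into a single simplicial homotopy.

Write $\varepsilon(b)=1$ if $b$ is a vertex and $\varepsilon(b)=0$ otherwise. Write $0b$ for $b$ with $0$ prepended, which is zero if $b_0=0$. Extending linearly, we have $\partial(0b)=b-\varepsilon(b)\,(0)-0\partial b$ and $\varepsilon(\partial b)=0$. Write $a'$ for $a$ without its last vertex. For a monotone map $\chi\colon[k]\to[1]$, let $\eta(a)=1$ if $p\ge1$ and $\chi(a_{p-1})=0$, and let $\eta(a)=0$ otherwise. Let $e_\chi$ fix $\bot$ and $\top$, and set
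\[
e_\chi(a|b)=\begin{cases}(a|b)&\text{if }\chi(a_p)=0,\\ \varepsilon(b)(a|0)+\eta(a)(a'|0b)&\text{if }\chi(a_p)=1.\end{cases}
\]

\begin{lem}\label{lem:e}
The map $e_\chi$ is an endomorphism of the augmented directed complex $E_{k,l}$. It is natural for monotone maps $[k']\to[k]$ over $[1]$ and for surjections $[l]\to[l']$.
\end{lem}

\begin{proof}
Positivity is clear. So is compatibility with $\partial$ in degree $1$, and when $\chi(a_p)=0$. Assume that the degree is at least $2$ and that $\chi(a_p)=1$.

If $\eta(a)=0$, then $\partial e_\chi(a|b)=\varepsilon(b)(\partial a|0)$. In $e_\chi\partial(a|b)$, the only possible further terms come from $d_{p-1}a$ and $d_pa$, and they cancel. If $\eta(a)=1$, both sides equal
\[\varepsilon(b)(\partial a|0)+(\partial a'|0b)+(-1)^p\big[(a'|b)-\varepsilon(b)(a'|0)-(a'|0\partial b)\big].\]

Naturality in $[k]$ is clear for maps that are injective on $a$. Suppose instead that a map over $[1]$ identifies two consecutive vertices of $a$. It kills $(a|b)$ and $(a|0)$. It also kills $(a'|0b)$, unless these vertices are $a_{p-1}$ and $a_p$, in which case that term does not occur. Naturality in $[l]$ holds because surjections preserve $0$.
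\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:susp}]
We fix $l\ge1$ and show that $Y_{l-1}\to Y_l$ is complicial inner anodyne. Let $Q=Q_{\bullet,l}$, and let $D\subset Q$ consist of the elements that are degenerate in the second direction. There is a canonical map $Q\star\Delta[l]\to Y$. All joins below carry the marking pulled back from $Y$. By the Eilenberg--Zilber lemma for each $Q_{k,\bullet}$, the map $Y_{l-1}\to Y_l$ is a pushout of
\[I\colon (Q\star\partial\Delta[l])\cup(D\star\Delta[l])\to Q\star\Delta[l].\]

By Lemma~\ref{lem:e}, the formula $H(x,\chi)=x\circ\nu e_\chi$ defines a simplicial map $H\colon Q\times\Delta[1]\to Q$. It is the identity on $Q\times\{0\}$, and it sends $U=(D\times\Delta[1])\cup(Q\times\{1\})$ into $D$. Hence $I$ is a retract of
\[J\colon\big((Q\times\Delta[1])\star\partial\Delta[l]\big)\cup(U\star\Delta[l])\to(Q\times\Delta[1])\star\Delta[l],\]
where the marking is pulled back along $H\star\id$.

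We build $Q\times\Delta[1]$ from $U$ by adding the prisms on the non-degenerate $k$-simplices $x\notin D$, in order of increasing $k$. The prism on $x$ has top simplices $\pi_1,\dots,\pi_{k+1}$, where $\pi_r$ has vertices
\[(0,0),\dots,(r-1,0),(r-1,1),\dots,(k,1).\]
In this order, $\pi_r$ is attached along the horn $\Lambda^r[k+1]$. So the underlying map of $J$ is obtained by attaching the simplices $\pi_r\star\Delta[l]$ along the inner horns $\Lambda^r[k+l+2]$. It remains to check the markings.

The image of $\pi_r\star\Delta[l]$ in $Y$ is $x\circ\nu\psi$, where $\psi=s_*e_\chi\colon E_{k+1,l}\to E_{k,l}$. Here $s\colon[k+1]\to[k]$ identifies $r-1$ with $r$, and $\chi(i)=0$ exactly for $i<r$. A face $(a|b)$ is thin whenever $\psi(a|b)=0$.

Consider a face containing the vertices $r-1$, $r$ and $r+1$. If it misses $\Delta[l]$, its image is degenerate. Otherwise it is some $(a|b)$ with $\chi(a_p)=1$ and $s_*a=0$. If $r\le k$ then $\eta(a)=0$, and if $r=k+1$ then $b_0=0$. In both cases $\psi(a|b)=0$. So the simplex defines a map out of $\Delta^r[k+l+2]$.

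If its face $d_r$ is not thin, we attach it by a horn extension. If $d_r$ is thin, we attach it along $\Lambda^r[k+l+2]'\to\Delta^r[k+l+2]''$, for which $d_{r\pm1}$ must be thin. Since $l\ge1$, we have $\psi(a|[l])=0$ whenever $k+1\in a$, and also for $a=[k]$ if $r\le k$. This covers $d_{r-1}$, and $d_{r+1}$ for $r\le k$. For $r=k+1$, the face $d_r$ maps to $x$, so $x$ is thin. Then $x$ sends the only atom of dimension $k+l+1$, and hence every cell of that dimension, to an identity. So $d_{r+1}$ is thin too.
\end{proof}

\section{Nerve and wedge: the results}

Let $(A,a)$ and $(B,b)$ be pointed $\omega$-categories. We write $A\vee B$ for the pushout of $A\leftarrow[0]\to B$ in $\omega$-categories, and $A\vee^hB$ for the pushout in $\cV$.

\begin{prop}\label{prop:crit}
The map $NA\vee NB\to N(A\vee B)$ is a complicial inner anodyne extension if and only if $A\vee^hB$ is strict.
\end{prop}

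\begin{proof}
The map is injective, because its composite with $N(A\vee B)\to NA\times NB$ is. Its source is a homotopy pushout. By Proposition~\ref{prop:transfer}, it is a weak equivalence exactly when $A\vee^hB\to A\vee B$ is an equivalence. The strict objects form a full subcategory, so this happens exactly when $A\vee^hB$ is strict. Now apply Theorem~\ref{thm:recog}.
\end{proof}

Composition is written in diagrammatic order. The \emph{unit component} of a monoid $M$ with unit $e$ is the full subcategory on the objects joined to $e$ by a zigzag of morphisms. A \emph{summand inclusion} is a map of the form $X\to X\amalg X'$.

\begin{defn}
An object $a$ of an $\omega$-category $A$ is
\begin{itemize}
\item \emph{isolated} if all homs of the unit component of $\End(a)$ are terminal, that is, if this component is a contractible groupoid;
\item \emph{weakly isolated} if $A$ is a $2$-category and $\id_a$ is a zero object of the unit component of $\End(a)$;
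\item a \emph{cut object} if $\End(a)$ is terminal and every composition map $A(x,a)\times A(a,y)\to A(x,y)$ is a summand inclusion.
\end{itemize}
\end{defn}

\begin{ex}
A \emph{sieve object} is an object $a$ with $\End(a)$ terminal and $A(x,a)=\varnothing$ for $x\ne a$. Cosieve objects are defined dually. Both are isolated, and both are cut objects. An object is also isolated if $\id_a$ is not the $1$-dimensional source or target of any non-identity cell. This applies to all objects of $1$-categories, of orientals, and of computads whose generators have non-identity sources and targets.
\end{ex}

\begin{thm}\label{thm:wedge}
The map $NA\vee NB\to N(A\vee B)$ is a complicial inner anodyne extension in each of the following cases.
\begin{enumerate}
\item Both $a$ and $b$ are isolated.
\item Both $a$ and $b$ are weakly isolated.
\item $a$ is a cut object.
\end{enumerate}
\end{thm}

Recall the notion of an $n$-good monoid from the introduction.

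\begin{thm}\label{thm:nec}
Let $n\ge2$ and let $M$ be an $n$-good monoid in $(n-1)$-categories.
\begin{enumerate}
\item $M(e,e)$ is terminal.
\item For $t$ in the unit component, $M(e,t)$ and $M(t,e)$ have exactly one object each.
\item If $n\ge3$, then $M(t,t')$ is connected for all $t,t'$ in the unit component.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exact}
Let $n\ge2$ and let $M$ be a monoid in $(n-1)$-categories.
\begin{enumerate}
\item For $n=2$, $M$ is $2$-good if and only if $e$ is a zero object of the unit component.
\item If $n\ge3$ and $M$ is a $1$-category, $M$ is $n$-good if and only if the unit component is a contractible groupoid.
\item If $e$ is not a retract of another object, $M$ is $n$-good if and only if the unit component is terminal.
\end{enumerate}
When the condition in (1) or (2) fails, there are pointed $n$-categories with $\End(a)\cong M\cong\End(b)$ for which $NA\vee NB\to N(A\vee B)$ is not even an $(\infty,n)$-weak equivalence.
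\end{cor}

\begin{proof}
Statements (1)--(3) combine the two theorems. For (3), note that Theorem~\ref{thm:nec} makes $e$ a retract of every object of the unit component. The last assertion is proved at the end of the next section.
\end{proof}

\begin{ex}
The category of matrices over a field, under block sum, is $2$-good but not $3$-good. The augmented simplex category is not $2$-good, although its unit has no nontrivial endomorphisms.
\end{ex}

\begin{cor}\label{cor:undec}
There is a finite pointed $2$-category $B$ for which the following problem is undecidable: given a finite pointed $2$-category $A$, is $NA\vee NB\to N(A\vee B)$ an $(\infty,2)$-weak equivalence? The same holds for the property of being complicial inner anodyne.
\end{cor}

\section{Nerve and wedge: the proofs}

All colimits in this section are taken in $\cV$. We write $j\pp i$ for the pushout-product and put $W=A\vee^hB$. The space $\Ob W$ is discrete, so $W$ is strict if and only if its homs are.

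\subsection*{Homs in pushouts}
Fix $x\in A$. Let $(C_r,c_r)$ be $(A,a)$ for even $r$ and $(B,b)$ for odd $r$, and let $i_r\colon[0]\to\End(c_r)$ be the unit. We define $C_r$-modules $F_r$, objects $X_r=F_r(c_r)$ and maps $j_r\colon X_{r-1}\to X_r$. Start with $F_{-1}=\varnothing$ and $F_0=A(x,-)$. For $r\ge1$ put
\[F_r=F_{r-2}\amalg_{X_{r-2}\times C_r(c_r,-)}\big(X_{r-1}\times C_r(c_r,-)\big),\]
using the action map and $j_{r-1}$. The map $j_r$ is induced by the identity of $c_r$. For spaces this is the construction of \cite{War}.

\begin{lem}\label{lem:zigzag}
The restrictions of $W(x,-)$ to $A$ and to $B$ are the colimits of the even and of the odd $F_r$. For $r\geq1$, the map $j_r$ is a cobase change of $j_{r-1}\pp i_r$. Consequently $F_{r-2}(y)\to F_r(y)$ is a cobase change of
\[\kappa_r=\big(\varnothing\to A(x,a)\times C_r(c_r,y)\big)\pp i_1\pp\cdots\pp i_{r-1}.\]
\end{lem}

\begin{proof}
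By (V3), a $W$-module $G$ consists of an $A$-module and a $B$-module with a common value $X$ at the base points. Let $T_r$ be the space of pairs of maps from $F_{r-1}$ and $F_r$ to the restrictions of $G$, together with an identification of the two resulting maps $X_{r-1}\to X$.

A map out of $F_r$ is a map out of $F_{r-2}$ together with an extension of $X_{r-2}\to X$ along $j_{r-1}$. In $T_r$ this extension is identified with the map coming from $F_{r-1}$. Hence $T_r\simeq T_{r-1}\simeq\dots\simeq T_0=\Map([0],G(x))$. The two colimits have the same value at the base points, and $\lim T_r$ is the space of maps from the resulting $W$-module to $G$. So this module is $W(x,-)$.

Put $M_r=\End(c_r)$. The pushout of the action map $X_{r-2}\times M_r\to X_{r-2}$ along the map from $X_{r-2}\times M_r$ to the domain of $j_{r-1}\pp i_r$ is $X_{r-1}$. Pasting this square with $j_{r-1}\pp i_r$ gives the pushout defining $X_r$. This proves the second claim. The third follows because pushout-products preserve cobase changes.
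\end{proof}

\begin{lem}\label{lem:trivial}
Suppose that $\End(a)$ is terminal. For $x,y\in A$,
\[W(x,y)\simeq A(x,y)\amalg_{A(x,a)\times A(a,y)}\big(A(x,a)\times\End(b)\times A(a,y)\big).\]
The remaining homs of $W$ have the form $A(x,a)\times B(b,y)$, $B(x,b)\times A(a,y)$ or $B(x,y)$.
\end{lem}

\begin{proof}
For $x\in A$, the map $i_2$ is invertible, so $j_r$ is invertible for $r\ge2$. Thus $W(x,-)$ is given by $F_1$ and $F_2$. For $x\in B$ we exchange the roles of $A$ and $B$. Then $j_r$ is invertible for $r\ge1$, and $W(x,-)$ is given by $F_0$ and $F_1$.
\end{proof}

\begin{lem}\label{lem:ff}
Let $j\colon K\to L$ be fully faithful, let $g\colon K\to Z$ be any functor, and put $D=Z\amalg_KL$. Then $Z\to D$ is fully faithful. For $z\in Z$ and $l,l'\in L$,
\begin{gather*}
D(z,l)\simeq Z(z,g-)\otimes_KL(-,l),\qquad D(l,z)\simeq L(l,-)\otimes_KZ(g-,z),\\
D(l,l')\simeq L(l,l')\amalg_{L(l,-)\otimes_KL(-,l')}\big(D(l,g-)\otimes_KL(-,l')\big).
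\end{gather*}
\end{lem}

\begin{proof}
A $D$-module is a triple $(F,G,g^*F\simeq j^*G)$, and $j^*j_!\simeq\id$. By adjunction, maps from $(Z(z,-),\,j_!g^*Z(z,-))$ to such a triple are maps $Z(z,-)\to F$. So this pair is $D(z,-)$.

Next put $\Phi=L(l,-)$, $F_l=g_!j^*\Phi$ and $G_l=\Phi\amalg_{j_!j^*\Phi}j_!g^*F_l$. Then $j^*G_l\simeq g^*F_l$. The space of maps from $(F_l,G_l)$ to $(F,G)$ is
\[\Map(F_l,F)\times_{\Map(j^*\Phi,j^*G)}\Map(\Phi,G)\simeq\Map(\Phi,G).\]
So this pair is $D(l,-)$.
\end{proof}

\begin{lem}\label{lem:pp}
Let $j\colon K\to L$ be fully faithful, and let $i\colon[0]\to M$ pick an object $e$ with $M(e,e)$ terminal. Then $q=j\pp i$ is fully faithful. For a module $F$ over its domain, put $G(t)=F(-,t)\otimes_KL(-,l)$. Then
\[(q_!F)(l,t)\simeq G(t)\amalg_{G(e)\times M(e,t)}\big(F(l,e)\times M(e,t)\big).\]
The dual formula holds for contravariant modules.
\end{lem}

\begin{proof}
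The domain is $(K\times M)\amalg_KL$. By (V3), $q_!F$ is the pushout of the left Kan extensions of the three restrictions of $F$, and this is the formula. If $l\in K$ or $t=e$, the formula gives $F(l,t)$. So $F\to q^*q_!F$ is invertible. For representable $F$, this says that $q$ is fully faithful.
\end{proof}

\subsection*{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
By Proposition~\ref{prop:crit}, we must show that the homs of $W$ are strict. In case (3) this follows from Lemma~\ref{lem:trivial}, since the pushout there is along a summand inclusion.

Let $\cS$ be the class of strict objects in case (1), and the class of sets in case (2). An \emph{$\cS$-category} is an object of $\cV$ with a discrete space of objects and homs in $\cS$. The homs of $A$ and $B$ are $\cS$-categories. Let $M$ be $\End(a)$ or $\End(b)$. It has the following property, as well as the dual one for contravariant modules.
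\begin{enumerate}
\item[$(*)$] For every $M$-module $G$ with values in $\cS$ and every $t\in M$, the map $G(e)\times M(e,t)\to G(t)$ is a summand inclusion.
\end{enumerate}
Indeed, if $t$ lies outside the unit component, the source is empty. Otherwise the map is invertible in case (1), and a split injection of sets in case (2).

Call a functor $j\colon K\to L$ of $\cS$-categories \emph{tame} if it is fully faithful, injective on objects, and satisfies the following for all $l,l'\in L$.
\begin{enumerate}
\item[(T1)] The coends $F\otimes_KL(-,l)$ and $L(l,-)\otimes_KF$ lie in $\cS$ for all $\cS$-valued modules $F$ of the appropriate variance.
\item[(T2)] The composition map $L(l,-)\otimes_KL(-,l')\to L(l,l')$ is a summand inclusion.
\end{enumerate}
The pushout $D$ of a tame functor along a functor to an $\cS$-category is an $\cS$-category. Indeed, $\Ob D$ is a pushout of sets along an injection. In Lemma~\ref{lem:ff}, the coends lie in $\cS$ by (T1), and the last pushout is along a summand inclusion by (T2).

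We claim that if $j$ is tame and $i\colon[0]\to M$ is the unit, then $q=j\pp i$ is tame. It is fully faithful by Lemma~\ref{lem:pp}, and it is an injection of sets on objects. So its domain is an $\cS$-category. If $F$ takes values in $\cS$, then so does the module $G$ of Lemma~\ref{lem:pp}, by (T1) for $j$. By $(*)$, the pushout in that lemma is along a summand inclusion, so it lies in $\cS$. This and its dual give (T1).

For (T2), apply the same formula to the restriction of $(L\times M)((l_0,t_0),-)$. It identifies the composition map for $q$ with the pushout-product of
\[L(l_0,-)\otimes_KL(-,l)\to L(l_0,l)\quad\text{and}\quad M(t_0,e)\times M(e,t)\to M(t_0,t).\]
Both are summand inclusions, the second by $(*)$. Hence so is their pushout-product, and the claim is proved.

The functor $\varnothing\to P$ is tame for every $\cS$-category $P$. So all the maps $\kappa_r$ of Lemma~\ref{lem:zigzag} are tame, and by induction every $F_r(y)$ is an $\cS$-category. Their sequential colimit $W(x,y)$ is therefore strict. The case $x\in B$ is symmetric.
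\end{proof}

\subsection*{Necessity}
We use two families of test objects. For a functor $g\colon P\to Q$ of $d$-categories, let $A_g$ be the $(d+1)$-category with objects $x,a,y$ and
\[A_g(x,a)=P,\qquad A_g(a,y)=[0],\qquad A_g(x,y)=Q.\]
Composition is $g$, the endomorphism monoids are terminal, and the other homs are empty. We point $A_g$ at $a$.

Say that a pointed $\omega$-category $Y$ \emph{passes} $g$ if $Q\amalg_P(P\times Y)$ is strict. By Lemma~\ref{lem:trivial},
\begin{equation}\label{eq:pass}
A_g\vee^hB\text{ is strict if and only if }\End(b)\text{ passes }g,
\end{equation}
because the hom from $x$ to $y$ is $Q\amalg_P(P\times\End(b))$ and all other homs are strict.

\begin{lem}\label{lem:poset}
Let $S$ be a full subposet of a poset $L$, and let $(Y,y)$ be a pointed $\omega$-category. For $l,l'\in L$, let $\Gamma$ be the classifying space of $\{s\in S: l\le s\le l'\}$. The hom from $l$ to $l'$ in $L\amalg_S(S\times Y)$ is
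\[L(l,l')\amalg_\Gamma\big(\Gamma\times\End(y)\big).\]
In particular, if $\Gamma$ is not discrete and $\End(y)$ has a non-identity object, then $Y$ does not pass $S\to L$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:ff} with $Z=S\times Y$. The Yoneda lemma gives $D(l,gs)\simeq L(l,s)\times\End(y)$. The bar construction gives $L(l,-)\otimes_SL(-,l')\simeq\Gamma$. This proves the formula. The space of objects of this hom contains a copy of $\Gamma$ as a summand for each non-identity object of $\End(y)$.
\end{proof}

For a poset $P$, let $\widehat P$ be $P$ with a new least element $\bot$ and a new greatest element $\top$. Fix a finite poset $P_0$ whose classifying space is a circle.

For the second family, let $M$ be a monoid in $(n-1)$-categories. For a strict enriched functor $H$ from $M$ to $(n-2)$-categories and an object $t\in M$, let
\[f_H\colon H(e)\times M(e,t)\to H(t)\]
be the action map.

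\begin{lem}\label{lem:two}
Suppose that $M(e,e)$ is terminal, and let $H,H'$ be two such functors. There are pointed $n$-categories with $\End(a)\cong M\cong\End(b)$ such that, for every $t$, the domain of $f_H\pp f_{H'}$ is a hom of a hom of $W$.
\end{lem}

\begin{proof}
The monoid $M$ acts on the $(n-1)$-category of strict enriched functors from $M$ to $(n-2)$-categories. It acts on the right by $(\Phi\cdot m)(k)=\Phi(mk)$ and on the left by $(m\cdot\Phi)(k)=\Phi(km)$. Put $\Phi_0=M(e,-)$. Let $R$ be the full subcategory on the right translates of $\Phi_0$ and $H$. Let $R'$ be the full subcategory on the left translates of $\Phi_0$ and $H'$. By the Yoneda lemma,
\[R(\Phi_0,H\cdot t)\cong H(t)\quad\text{and}\quad R'(\Phi_0,t\cdot H')\cong H'(t),\]
naturally in $t$.

Let $A$ have objects $x$ and $a$, with $A(x,a)=R$ and $\End(a)=M$. Let $B$ have objects $b$ and $y$, with $B(b,y)=R'$ and $\End(b)=M$. The other endomorphism monoids are terminal and the other homs are empty.

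By Lemma~\ref{lem:pp}, all the $\kappa_r$ are fully faithful. By Lemmas~\ref{lem:zigzag} and~\ref{lem:ff}, so is $F_3(y)\to W(x,y)$. Unwinding the construction, $F_3(y)$ is the pushout of
\[R\times R'\xleftarrow{\ g\ }R\times(M\vee^hM)\times R'\xrightarrow{\ q\ }R\times M\times M\times R',\]
where $g(\Phi,t,e,\Phi')=(\Phi,t\cdot\Phi')$ and $g(\Phi,e,t,\Phi')=(\Phi\cdot t,\Phi')$.

By Lemma~\ref{lem:ff}, the hom from $(\Phi_0,\Phi_0)$ to $(H,t,t,H')$ is the value of $q_!F$ at the latter object, where $F=(R\times R')((\Phi_0,\Phi_0),g-)$. By Lemma~\ref{lem:pp}, this is the pushout of
\[H(t)\times M(e,t)\times H'(e)\leftarrow H(e)\times M(e,t)^2\times H'(e)\to H(e)\times M(e,t)\times H'(t),\]
which is the domain of $f_H\pp f_{H'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
(1) Let $\mathbf BM$ be the $n$-category with one object and endomorphisms $M$. For a functor $g$ of $(n-1)$-categories, $A_g$ is a pointed retract of $A_g\times\mathbf BM$, whose base point has endomorphisms $M$. So $A_g\vee^h\mathbf BM$ is a retract of a strict object. By \eqref{eq:pass}, $M$ passes $g$.

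Put $M_1=M$ and $M_{j+1}=M_j(e,e)$, pointed at the identity. If $M_j$ passes $[0]\to A_g$, then $A_g\vee^hM_j$ is strict, so $M_{j+1}$ passes $g$ by \eqref{eq:pass}. By induction, $M_j$ passes all functors of $(n-j)$-categories. For $j<n$ it therefore passes $P_0\to\widehat{P_0}$. By Lemma~\ref{lem:poset} with $(l,l')=(\bot,\top)$, the monoid $M_{j+1}$ has only one object. As this holds for all $j<n$, the $(n-2)$-category $M_2$ is terminal.

(2) By (1) and Lemma~\ref{lem:two}, the domain of $f_H\pp f_{H'}$ is always strict. Take $H'=H$ and pass to spaces of objects. For a map of sets $f$, the domain of $f\pp f$ is the disjoint union of the joins $f^{-1}(\tau)\star f^{-1}(\tau')$. The join of two sets with at least two elements each is not discrete. So $f_H$ is injective on objects.

Taking $H$ constant at $[0]$ shows that $M(e,t)$ has at most one object. Now take $H(k)=\{0,1\}^{\pi_0M(k,e)}$, so that $H(e)=\{0,1\}$. If $M(t,e)$ is empty then $H(t)$ is a point, so $M(e,t)$ must be empty too. Reversing $2$-cells gives the same statements with $M(e,t)$ and $M(t,e)$ exchanged. Hence the objects receiving a morphism from $e$ are exactly those admitting one to $e$. This class is closed under passing to sources and targets of morphisms, so it is the unit component. This proves (2).

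(3) Let $t$ be in the unit component. Let $u\colon e\to t$ be the unique morphism, and let $0_t$ be the composite $t\to e\to t$. Suppose that the set $I=\pi_0M(t,t)\setminus\{[0_t]\}$ is not empty. For a functor $\gamma\colon S\to T$ of $1$-categories, put
\[H_\gamma(k)=S^{\pi_0M(k,e)}\times_{T^{\pi_0M(k,e)}}T^{\pi_0M(k,t)},\]
using $\gamma$ and composition with $u$. This is an allowed functor because $n\ge3$. We have $H_\gamma(e)=S$ and $H_\gamma(t)=S\times T^I$. The map $f_{H_\gamma}$ is the projection to $S$, followed by the map whose components are $\id$ and copies of $\gamma$. So $(\id,\gamma)\colon S\to S\times T$ is a retract of $f_{H_\gamma}$.

Let $\gamma\colon\widehat{P_0}\to[2]$ send $\bot$ to $0$, all of $P_0$ to $1$, and $\top$ to $2$. Let $\gamma'\colon[0]\to Y$ pick the object of the one-object category $Y$ on a nontrivial monoid. Then the domain of $f_{H_\gamma}\pp f_{H_{\gamma'}}$ has
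\[L\amalg_S(S\times Y),\qquad S=\widehat{P_0},\quad L=\widehat{P_0}\times[2],\]
as a retract. The elements of $S$ between $(\bot,1)$ and $(\top,1)$ form $P_0$. By Lemma~\ref{lem:poset}, this retract is not strict, which is a contradiction.

So $M(t,t)$ is connected. Every morphism $t\to t'$ is then connected to its composite with $0_t$. For $t'$ in the unit component, this composite is the unique morphism $t\to t'$ that factors through $e$.
\end{proof}

\begin{proof}[End of the proof of Corollary~\ref{cor:exact}]
Suppose that $A$ and $B$ are $r$-categories with $r\le n$, and that $NA\vee NB\to N(A\vee B)$ is an $(\infty,n)$-weak equivalence. By Theorem~\ref{thm:Lou} and (V4), the $r$-fold homs of $W$ agree with those of $A\vee B$, so they are discrete.

Now let $M$ be a $1$-category violating the condition. If it violates (1) or (2) of Theorem~\ref{thm:nec}, the proof above produces $2$-categories for which a $2$-fold hom of $W$ is a non-discrete space. Otherwise $n\ge3$ and it violates (3). The proof then produces $3$-categories for which a $3$-fold hom of $W$ is a non-discrete space.
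\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Let $B$ have one object, one $1$-cell and two $2$-cells $1$ and $z$, with $z^2=z$. For a finite connected poset $P$, let $A=A_g$, where $g\colon P\to\widehat P$ is the inclusion. The only hom of $W$ that can fail to be strict is $\widehat P\amalg_P(P\times\End(b))$. Its objects are those of $\widehat P$. By Lemma~\ref{lem:poset}, its homs are the spaces $\widehat P(l,l')\amalg\Gamma$.

For $(l,l')\neq(\bot,\top)$, the poset defining $\Gamma$ is empty or has a least or a greatest element. For $(l,l')=(\bot,\top)$ it is $P$. So if $P$ is contractible, $W$ is strict and the map is complicial inner anodyne. If not, a $2$-fold hom of $W$ is a non-discrete space, and the map is not an $(\infty,2)$-weak equivalence by the preceding proof.

Finally, contractibility of finite simplicial complexes is undecidable, as a consequence of Novikov's theorem; see \cite[Appendix]{Tan}. Connectedness is decidable, and passing to face posets completes the proof.
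\end{proof}

\end{document}
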